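\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\bU}{\mathbf U}
\newcommand{\bL}{\mathbf L}
\newcommand{\tA}{\tilde{\mathbf A}}
\newcommand{\tD}{\tilde{\mathbf D}}
\newcommand{\I}{\mathrm I}
\newcommand{\CK}{\mathcal K}
\newcommand{\NS}{\operatorname{NS}}

\title[Smooth rational curves on $K3$-surfaces of high degree]
{Smooth rational curves on $K3$-surfaces of high degree:
a short proof of the Degtyarev--Rams theorem}
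\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Degtyarev and Rams found the largest number of smooth rational curves of
degree $d>1$ that can lie on a complex $K3$-surface of degree $2n\gg d$.
We give a short proof of their theorem, valid for all $n>1332d^2$
(Theorem~\ref{thm.main}). Both the restrictions and the examples are
derived from one dimension count over~$\FF_p$, $p=2,3,5$
(Lemma~\ref{lem.key}).
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

Counting lines, conics, and other rational curves of a given degree on a
projective surface is an old problem. For $K3$-surfaces, the answer is
erratic while the degree~$2n$ of the surface is small, but it settles down
as $n$ grows. Miyaoka~\cite[Proposition~A]{Miyaoka} proved that a complex
$K3$-surface has at most $24$ rational curves of degree~$d$ once $n>50d^2$.
For lines and $n\gg0$, Degtyarev~\cite[Theorem~1.5]{Degtyarev} showed that
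the true maximum is $21$, $22$, or~$24$, depending periodically on~$n$. For
$d\ge3$, Rams and Sch\"utt~\cite{RS.24} attained Miyaoka's bound in all
large degrees, using singular curves.

The case of \emph{smooth} curves of degree $d>1$ is more delicate. Surfaces
with $24$ such curves were constructed in~\cite[Theorem~1.1]{RS.conics} for
$nd$ even, and their existence for $n\equiv d^2\bmod3$ was announced
in~\cite[Proposition~6.1]{RS.conics}. The complete answer is due to
Degtyarev and Rams~\cite[Theorem~1.1]{DR}, and the purpose of this note is
to prove it in a simpler way. Let $\nu_q$ be the $q$-adic valuation.
Adapting a term from~\cite{DR}, we call an integer~$M$ \emph{$d$-balanced}
if, for every prime $q\equiv3\bmod4$, either $\nu_q(M)\ge\nu_q(d)$ or
$\nu_q(M)$ is even.

\begin{theorem}[see \S\,\ref{S.proof}]\label{thm.main}
Let $d>1$ and $n>1332d^2$. The largest number of smooth rational curves of
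degree~$d$ contained in a complex $K3$-surface of degree~$2n$ is
\begin{itemize}
\item $24$, if $nd$ is even or $n\equiv d^2\bmod3$;
\item $22$, if the previous condition fails, $n\equiv2d^2\bmod5$, and $n$ is
$d$-balanced;
\item $21$ in all remaining cases.
\end{itemize}
\end{theorem}

In~\cite{DR} the hypothesis is $n\gg d$. The constant $1332$ is a by-product
of the argument below and has not been optimized.

\begin{remark}\label{rem.squares}
For $d$ odd, \emph{an integer is $d$-balanced if and only if it is a sum of
two squares modulo~$d$}. Indeed, over~$\Z_q$ the form $x^2+y^2$ takes all
values if $q\equiv1\bmod4$, whereas for $q\equiv3\bmod4$ its non-zero values
are exactly the elements of even valuation; it remains to apply the Chinese
remainder theorem. This is how the condition enters our proof: the form
$5(x^2+y^2)$ appears on the orthogonal complement of the fibers of an
elliptic pencil of type $4\I_5+2\I_2$.
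\end{remark}

The proof in~\cite{DR} extracts the candidate configurations from Shimada's
list~\cite{Shimada} and examines ten graphs. For each of them, one computes
a discriminant form depending on $n$ and~$d$, sorts out its isotropic
subgroups, and applies Nikulin's embedding criterion~\cite{Nikulin.forms}
prime by prime. Three of the graphs are referred to the classification of
lines in~\cite{Degtyarev}, and the case of $nd$ even is taken
from~\cite{RS.conics}.

None of these results is used here, for three reasons. First, we work inside
the $K3$-lattice from the start. If $k$ is the class of a fiber, then
$k^\perp\!/\Z k$ is a fixed unimodular lattice~$\Lambda$ of rank~$20$, and
the polarization amounts to one vector of~$\Lambda$ subject to congruences;
no embedding problem arises. Second, in the critical cases, $22$ curves span
a subspace of $\Lambda/p\Lambda$ that contains its own orthogonal
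complement. This gives the conditions on~$n$ modulo $p=2,3,5$, as well as
the lattices from which the examples are built. Third, one parity statement
about eleven disjoint curves replaces the separate study of the pencils of
types $\tA_1$ and~$\tA_3$.

Several ingredients are borrowed. The reduction to an elliptic pencil by the
Hodge index theorem comes from~\cite{Degtyarev,RS.24}. The pencil with
twelve fibers~$\I_2$, the double covers of the Hesse pencil, and the idea of
adjusting the degree by a transcendental vector are found
in~\cite{RS.24,RS.conics}, and the extremal configurations are those
of~\cite{DR}. Passing to $k^\perp\!/\Z k$ is the lattice counterpart of
passing to the Jacobian fibration, cf.~\cite{Keum}. Codes attached to
rational curves on $K3$-surfaces are classical, see,
e.g.,~\cite{Barth,Nikulin.Kummer}, and Lemma~\ref{lem.key} is related to the
length argument by which Miranda and Persson~\cite{MP} detect torsion
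sections.

In \S\,\ref{S.prelim} we translate the problem into congruences and prove
the dimension count. The congruences are analyzed in \S\,\ref{S.A1} for
$p=2$ and in \S\,\ref{S.odd} for $p=3,5$. The theorem is deduced in
\S\,\ref{S.proof}.

\section{Preliminaries}\label{S.prelim}

The ground field is~$\mathbb C$, and the integer $d>1$ is fixed. A
\emph{$K3$-surface of degree~$2n$} is a $K3$-surface~$X$ together with a very
ample class~$h$ of square~$2n$. A \emph{$d$-curve} is a smooth rational
curve $C\subset X$ with $C\cdot h=d$.

\subsection{Lattices and $K3$-surfaces}\label{s.standard}
Root lattices are negative definite, and a \emph{root} is a vector of
square~$-2$. Dynkin diagrams may be disconnected, whereas affine Dynkin
diagrams are connected. We write $\bU$ for the hyperbolic plane, $[a]$ for
the rank one lattice with a generator of square~$a$, $L^\vee$ for the dual
of~$L$, $mL$ for the orthogonal sum of $m$ copies of~$L$, and $L(m)$ for $L$
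with the form multiplied by~$m$. A non-degenerate lattice is
\emph{hyperbolic} if its positive inertia index is~$1$. Put
\[
Q(x):=\tfrac12x^2,\qquad \Lambda:=2\bE_8\oplus2\bU,\qquad
\bL:=\Lambda\oplus\bU,
\]
and let $k,k'$ be the basis of the last summand with $k^2=k'^2=0$ and
$k\cdot k'=1$. Thus, $\Lambda$ has signature $(2,18)$ and
$k^\perp=\Lambda\oplus\Z k$.

We use the following textbook facts.
\begin{enumerate}
\item[(A)]
Given a primitive hyperbolic sublattice $S\subset\bL$ and $h\in S$ with
$h^2>0$, there are a projective $K3$-surface~$X$ and an isometry
$S\simeq\NS(X)$ making $h$ nef. On any $K3$-surface, a root of $\NS(X)$ is
effective up to sign. See \cite[Chapters 8 and~14]{Huybrechts}.
\item[(B)]
A nef class~$h$ with $h^2>8$ is very ample unless some $x\in\NS(X)$ has
$x^2=-2$, $x\cdot h=0$ or $x^2=0$, $x\cdot h\in\{1,2\}$.
See~\cite{Saint-Donat}.
\item[(C)]
Smooth rational curves on~$X$ that form an affine Dynkin diagram are the
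components of a fiber of an elliptic pencil (possibly without a section).
In any such pencil the class of a fiber is primitive, the singular fibers
are those on Kodaira's list, none of them multiple, and their Euler
characteristics $\chi(F)$ add up to~$24$. See \cite[\S\,3]{PSS} and
\cite[Chapter~11]{Huybrechts}.
\end{enumerate}
A fiber component is \emph{simple} if its multiplicity is~$1$, and the
\emph{weight} of a fiber is the sum of the multiplicities of its components.

\begin{lemma}[cf.~\cite{RS.24} and {\cite[\S\,2.3]{DR}}]\label{lem.Hodge}
Let $h,k,x$ be vectors in a hyperbolic lattice such that $h^2=2n$, $k^2=0$,
$h\cdot k=fd>0$, $x^2\ge-2$, and $0\le x\cdot h\le d$. If $n>f(f+1)d^2$,
then $x\cdot k=0$.
\end{lemma}

\begin{proof}
The Gram determinant of $h,k,x$ is non-negative. For $y:=x\cdot k$, this
gives $ny^2\le fd^2|y|+f^2d^2$, which is impossible if $|y|\ge1$.
\end{proof}

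\subsection{The congruences associated to a pencil}\label{s.congruences}

\begin{definition}
A set of roots $B\subset\Lambda$ forming a Dynkin diagram is
\emph{saturated} if every root of $\Lambda\cap\Q B$ belongs to~$\Z B$. For
an integer $f\ge2$, an \emph{$f$-solution} for~$B$ is a vector $v\in\Lambda$
such that
\begin{equation}\label{eq.main}
v\cdot b\equiv d\bmod fd\quad\text{for all $b\in B$},\qquad
Q(v)\equiv n\bmod fd.
\end{equation}
\end{definition}

Since $B$ is linearly independent, every subset of a saturated set is
saturated.

\begin{lemma}\label{lem.necessary}
Consider an elliptic pencil on a $K3$-surface and a set~$\Gamma$ of fiber
components that omits at least one simple component of each fiber. Then
there is a saturated set~$B$ with the same Dynkin diagram as~$\Gamma$. If,
moreover, the surface has degree~$2n$, the fibers have degree~$fd$, and
$\Gamma$ consists of $d$-curves, then $B$ has an $f$-solution.
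\end{lemma}

\begin{proof}
The class of a fiber is primitive and isotropic, so we can identify
$H^2(X;\Z)$ with~$\bL$ in such a way that this class is~$k$. Let $B$ be the
image of~$\Gamma$ under the projection $k^\perp\to\Lambda$, which preserves
products.

To show that $B$ is saturated, we may enlarge~$\Gamma$ and assume that it
omits exactly one component, a simple one, of each fiber. Then all fiber
components project to~$\Z B$. A root $r\in\Lambda\cap\Q B$ lies in $\NS(X)$,
and so $\pm r$ is effective. Being orthogonal to~$k$, it is a sum of fiber
components; hence, $r\in\Z B$.

For the last statement, write $h=v+fdk'+ck$ with $v\in\Lambda$. Then
$n=Q(v)+cfd$, and a curve $b+jk\in\Gamma$ has degree $v\cdot b+jfd$.
\end{proof}

\begin{corollary}\label{cor.exist}
There exist saturated sets of types $12\bA_1$, $6\bA_2+\bA_5$, and
$4\bA_4+2\bA_1$.
\end{corollary}

\begin{proof}
We need elliptic $K3$-surfaces with singular fibers $12\I_2$, $6\I_3+\I_6$,
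and $4\I_5+2\I_2$. The first is $y^2=x(x-a)(x-b)$, where $a,b$ are general
binary quartics. The other two are quadratic base changes of the rational
elliptic surfaces with singular fibers $4\I_3$ (the Hesse pencil) and
$2\I_5+2\I_1$, see~\cite{Beauville}. The branch fibers are one~$\I_3$ and
one smooth fiber in the former case, and the two fibers~$\I_1$ in the
latter.
\end{proof}

Conversely, a solution of~\eqref{eq.main} gives rise to a surface.

\begin{proposition}\label{prop.sufficient}
Let $B$ be a saturated set whose components are all of types $\bA_l$,
$l<f$, and let $m$ of them be of type $\bA_{f-1}$. If $B$ has an
$f$-solution and $n>f(f+1)d^2$, then some $K3$-surface of degree~$2n$
contains at least $|B|+m$ smooth rational curves of degree~$d$.
\end{proposition}

\begin{proof}
Let $v$ be a solution. Put $h:=v+fdk'+ck$, where $c:=(n-Q(v))/fd$, so that
$h^2=2n$ and $h\cdot k=fd$. The primitive hull $S\subset\bL$ of
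$\Z B+\Z k+\Z h$ is hyperbolic. By~(A), we can assume that $S=\NS(X)$ and
$h$ is nef.

Consider $x\in S$ with $x^2\in\{0,-2\}$ and $0\le x\cdot h\le d$. By
Lemma~\ref{lem.Hodge}, we have $x=r+jk$ with $r\in\Lambda\cap\Q B$ and
$j\in\Z$; then $r^2=x^2$ and $x\cdot h\equiv r\cdot v\bmod fd$. If $x^2=0$,
then $r=0$, whence $x\cdot h=0$. If $x^2=-2$, then $r$ is a root of~$\Z B$,
so that $\pm r$ is a sum of $l$ elements of~$B$ with $0<l<f$. Therefore,
$x\cdot h\equiv\pm ld\bmod fd$, which forces $x\cdot h=d$.

Since $d\ge2$, it follows from~(B) that $h$ is very ample. It also follows
that no smooth rational curve on~$X$ has degree less than~$d$. A root of
degree~$d$ is effective and has a smooth rational component; hence, it is a
$d$-curve. Now, each $b\in B$ lifts to a root $b+jk$ of degree~$d$. Each
component $\bA_{f-1}$ gives one more such root, namely $k$ minus the sum of
the lifts of its $f-1$ vertices.
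\end{proof}

\subsection{Reduction modulo $p$}\label{s.mod.p}
Given a saturated set~$B$ and a prime~$p$, put $R:=\Z B$ and
$V:=\Lambda/p\Lambda$, and let $W\subset V$ be the image of~$R$. The
space~$V$ has dimension~$20$ over~$\FF_p$, and its bilinear form is
non-degenerate.

\begin{lemma}\label{lem.key}
One has $W^\perp\subset W$ whenever $(p,B)$ is of one of the types
\[
(2,\,11\bA_1),\quad(3,\,7\bA_2+\bA_1),\quad(5,\,4\bA_4+2\bA_1),\quad
(5,\,4\bA_4+\bA_2).
\]
\end{lemma}

\begin{proof}
Let $m$ be the number of components $\bA_{p-1}$ of~$B$. In all four cases,
\[
|B|+m=22,\qquad pm<24.
\]
Recall that $\bA_{p-1}^\vee/\bA_{p-1}=\Z/p$, where the class
$j\in\{0,\dots,p-1\}$ contains a vector of square $-j(p-j)/p$, see
\cite[Chapter~4, \S\,6.1]{CS}. Division by~$p$ identifies the radical of
$R/pR$ with the $p$-torsion $\FF_p^m$ of $R^\vee\!/R$. The kernel~$\CK$ of
the map $R/pR\to W$ lies in this radical; as a subspace of~$\FF_p^m$, it
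consists of the cosets of~$R$ that are contained in~$\Lambda$.

We claim that $\dim\CK\le1$. Since $\Lambda$ is even and $B$ is saturated,
every non-zero word $(j_1,\dots,j_m)\in\CK$ satisfies
$\sum j_i(p-j_i)/p\ge4$. For $p=2,3,5$, the terms of this sum are at most
$\frac12,\frac23,\frac65$, respectively. Hence, the word has at least
$8,6,4$, that is, $24/(p+1)$, non-zero coordinates. If $\CK$ contained a
plane, generators of its $p+1$ lines would have at least $24$ non-zero
coordinates in total. But each coordinate vanishes on at least one of these
lines, so the total is at most $pm<24$. This proves the claim.

Thus, $\dim W\ge|B|-1$, and the radical $W\cap W^\perp=\FF_p^m/\CK$ of~$W$
has dimension at least $m-1$. On the other hand,
$\dim W^\perp\le21-|B|=m-1$. Therefore, $W\cap W^\perp=W^\perp$.
\end{proof}

\begin{corollary}\label{cor.T}
For a saturated set~$B$ of type $12\bA_1$, $8\bA_2$, or $4\bA_4+2\bA_1$, the
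lattice $B^\perp\subset\Lambda$ is isomorphic to
\[
2\bU(2)\oplus4[-2],\qquad 2\bU(3),\qquad\text{or}\qquad 2[10],
\]
respectively.
\end{corollary}

\begin{proof}
Let $p=2,3,5$ and $\epsilon=2,3,10$, respectively, and put $T:=B^\perp$.
Lemma~\ref{lem.key}, applied to a subset of~$B$, shows that the form on~$T$
vanishes modulo~$p$. Thus, $T=T_0(p)$ for an integral lattice~$T_0$, which
is even if $p$ is odd. As $\Lambda$ is unimodular, $T^\vee$ is the
orthogonal projection of~$\Lambda$ to $T\otimes\Q$. Hence, the inclusion
$\epsilon R^\vee\subset R$ implies $\epsilon T^\vee\subset T$, that is,
$(\epsilon/p)T_0^\vee\subset T_0$.

In the first two cases, $T_0$ is unimodular, either of signature $(2,6)$
(hence odd) or even of signature $(2,2)$; so it is $2\bU\oplus4[-1]$
or~$2\bU$. In the last case, $T_0$ is an even positive definite lattice of
rank~$2$ whose determinant divides~$4$, and the only such lattice is~$2[2]$.
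\end{proof}

\section{Type \texorpdfstring{$\tA_1$}{A1} pencils}\label{S.A1}

In this section $p=2$. Note that $Q$ descends to a function $V\to\FF_2$. The
first statement will apply to all pencils with fibers of even weight.

\begin{proposition}\label{prop.parity}
Let $B$ be a saturated set of type $11\bA_1$. If $v\in\Lambda$ has odd
product with each element of~$B$, then $Q(v)$ is even.
\end{proposition}

\begin{proof}
We compute the Arf invariant of~$V$ in two ways. The bilinear form vanishes
on~$W$, so $W=W^\perp$ by Lemma~\ref{lem.key}. The functions $Q(w)$ and
$v\cdot w$ are linear on~$W$ and agree on~$B$; hence,
\[
Q(x+w)=Q(x)+(x+v)\cdot w\qquad\text{for all $x\in V$, $w\in W$}.
\]
It follows that $Q$ is constant on the coset $v+W$ and takes its two values
equally often on every other coset. Thus,
\[
\sum_{x\in V}(-1)^{Q(x)}=(-1)^{Q(v)}|W|.
\]
Since $\Lambda$ is the sum of two copies of $\bE_8\oplus\bU$, the left-hand
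side is the square of an integer. Therefore, $Q(v)$ is even.
\end{proof}

\begin{proposition}[cf.~\cite{RS.conics}]\label{prop.A1}
If $nd$ is even, any saturated set~$B$ of type $12\bA_1$ has a $2$-solution.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor.T}, the lattice $B^\perp$ contains
$\bU(2)\oplus[-2]$, on which $Q$ takes all integral values. If $d$ is even,
take $v:=t-\frac d2\sum_{b\in B}b$, where $t\in B^\perp$ and
$Q(t)=n+3d^2$.

Let $d$ be odd and $n$ even. The function~$Q$ is linear on~$W$, and so it is
given there by the product with some $u\in\Lambda$. Then $u\cdot b$ is odd
for all $b\in B$. Let $t_1,t_2$ be the standard basis of
$\bU(2)\subset B^\perp$, and choose $y\in\Z$ so that $v_0:=du+yt_2$ has
$v_0\cdot t_1\in\{1,2\}$. We have $v_0\cdot b\equiv d\bmod2d$ for $b\in B$,
and $Q(v_0)$ is even by Proposition~\ref{prop.parity}. Hence,
$Q(v_0+xt_1)=Q(v_0)+x(v_0\cdot t_1)$ equals~$n$ for some $x\in\Z$.
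\end{proof}

\section{Type \texorpdfstring{$\tA_2$ and $\tA_4$}{A2 and A4} pencils}
\label{S.odd}

Let $p=3$ or~$5$, and let $B$ be a saturated set with components of types
$\bA_{p-1}$ and~$\bA_1$. Numbering the vertices $a_1,a_2,\ldots$ of each
component consecutively, assign to it the vector
\[
\tfrac12(p-1)a_1,\qquad -(a_1+a_2),\qquad\text{or}\qquad
-(2a_1+3a_2+3a_3+2a_4)
\]
according as its type is $\bA_1$, $\bA_2$, or~$\bA_4$. Let $\rho\in R$ be
the sum of these vectors; it is a version modulo~$p$ of the intrinsic
polarization of~\cite{Degtyarev}. We have $\rho\cdot b\equiv1\bmod p$ for
all $b\in B$. Hence, for $t\in B^\perp$,
\begin{equation}\label{eq.solution}
\text{$d\rho+t$ is a $p$-solution if and only if }
n\equiv d^2Q(\rho)+Q(t)\bmod pd.
\end{equation}
For $p=3$, each component contributes $-1$ to $Q(\rho)$. For $p=5$, the
contributions of $\bA_4$ and~$\bA_1$ are $-5$ and~$-4$.

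\begin{lemma}\label{lem.residue}
If a saturated set of type $7\bA_2+\bA_1$ has a $3$-solution, then
$n\equiv d^2\bmod3$. If one of type $4\bA_4+2\bA_1$ has a $5$-solution, then
$n\equiv2d^2\bmod5$.
\end{lemma}

\begin{proof}
Let $v$ be a $p$-solution. The image of $v-d\rho$ in~$V$ lies in~$W^\perp$.
So it is orthogonal to~$\rho$ and, by Lemma~\ref{lem.key}, to itself. Hence,
$n\equiv Q(v)\equiv d^2Q(\rho)\bmod p$, where $Q(\rho)=-8$ or~$-28$,
respectively.
\end{proof}

\subsection{Type $\tA_2$ pencils}\label{s.A2}

\begin{proposition}\label{prop.A2}
If $n\equiv d^2\bmod3$, some saturated set of type $8\bA_2$ has a
$3$-solution. For every~$n$, some saturated set of type $6\bA_2+3\bA_1$ or
$7\bA_2$ has a $3$-solution.
\end{proposition}

\begin{proof}
Let $B_0$ be a saturated set of type $6\bA_2+\bA_5$ (see
Corollary~\ref{cor.exist}), and let $b_1,\dots,b_5$ be the consecutive
vertices of~$\bA_5$. We claim that $B_0^\perp\supset\bU(3)$. By
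Corollary~\ref{cor.T}, the lattice $B_0^\perp$ is the orthogonal complement
of one vector in $(B_0\smallsetminus\{b_3\})^\perp\simeq2\bU(3)$. Regard
$2\bU$ as the lattice of integral $(2\times2)$-matrices with $Q=\det$. Left
and right multiplication by $\mathrm{SL}_2(\Z)$ makes any given matrix
diagonal, and it is then orthogonal to the antidiagonal matrices, which form
a copy of~$\bU$. This proves the claim.

Let $B\subset B_0$ consist of $6\bA_2$ and the vertices shown in the table
below. The vectors~$y$ in the table lie in $B^\perp\cap\Z B_0$.
\[
\begin{array}{llll}
\text{vertices}&\text{type of $B$}&y&d^2Q(\rho)+Q(y)\bmod3\\[2pt]
\hline
b_1,b_2,b_4,b_5\quad&8\bA_2&0&d^2\rule{0pt}{11pt}\\
b_1,b_3,b_5&6\bA_2+3\bA_1\quad&0&0\\
b_1,b_3,b_5&6\bA_2+3\bA_1&b_1+2b_2+b_3\quad&1\\
b_1,b_2&7\bA_2&0&-d^2\\
b_1,b_2&7\bA_2&b_4&-d^2-1
\end{array}
\]
On $\bU(3)$, the form~$Q$ takes all values divisible by~$3$. Applying
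\eqref{eq.solution} to $t\in y+\bU(3)$, we obtain a $3$-solution whenever
$n\bmod3$ is as in the last column. The last four rows cover all residues,
since either $-d^2$ or $-d^2-1$ is $2\bmod3$.
\end{proof}

\subsection{Type $\tA_4$ pencils}\label{s.A4}

\begin{lemma}\label{lem.no.A2}
There is no saturated set of type $4\bA_4+\bA_2$.
\end{lemma}

\begin{proof}
Assume that there is one, and let $p=5$. By Lemma~\ref{lem.key}, the
space~$V$ is the orthogonal sum of $W/W^\perp$ and several hyperbolic
planes. Since $\det V=1$ and $-1$ is a square in~$\FF_5$, the determinant of
$W/W^\perp$ is a square. On the other hand, $W/W^\perp$ is the quotient of
$R/5R$ by its radical, that is, the sum of $\bA_2/5\bA_2$ and four copies of
one and the same space. Up to squares, its determinant is $\det\bA_2=3$,
which is not a square in~$\FF_5$.
\end{proof}

\begin{proposition}\label{prop.A4}
Let $d$ be odd. A saturated set~$B$ of type $4\bA_4+2\bA_1$ has a
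$5$-solution if and only if $n\equiv2d^2\bmod5$ and $n$ is $d$-balanced.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor.T}, the restriction of~$Q$ to~$B^\perp$ is
$5(x^2+y^2)$. We use Remark~\ref{rem.squares}, and we note that whether an
integer is $d$-balanced depends only on its residue modulo~$d$ and is not
affected by factors of $2$ or~$5$.

Let $v$ be a $5$-solution. Then $n\equiv2d^2\bmod5$ by
Lemma~\ref{lem.residue}. The orthogonal projection of~$v$ to~$\Q B$ lies in
$dR^\vee$, and $10R^\vee\subset R$. Hence, $10v=dr+t$ with $r\in R$ and
$t\in B^\perp$. It follows that $100n\equiv Q(t)=5(x^2+y^2)\bmod d$, and so
$n$ is $d$-balanced.

Conversely, under the two conditions, $M:=(n+28d^2)/5$ is a $d$-balanced
integer. Thus, $M\equiv x^2+y^2\bmod d$ for some $x,y\in\Z$. Then
$n\equiv-28d^2+5(x^2+y^2)\bmod5d$, and \eqref{eq.solution} provides a
$5$-solution.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{S.proof}

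\subsection{The examples}
Apply Proposition~\ref{prop.sufficient}, with $f=2,3,5$, to the saturated
sets and solutions given by Corollary~\ref{cor.exist} and
Propositions~\ref{prop.A1}, \ref{prop.A2}, and~\ref{prop.A4}. The sets
$12\bA_1$ and $8\bA_2$ give $24$ curves in the first case of the theorem,
and $4\bA_4+2\bA_1$ gives $22$ curves in the second. One of the sets
$6\bA_2+3\bA_1$ and $7\bA_2$ gives $21$ curves in every case.

It remains to prove the upper bounds. From now on, $X$ is a $K3$-surface of
degree~$2n$ on which the number of $d$-curves is $N\ge22$.

\subsection{The pencil}
For two $d$-curves $C,C'$, the Hodge index theorem gives
$(C+C')^2\le2d^2/n<2$, so that $C\cdot C'\le2$. A negative definite
sublattice of $\NS(X)$ has rank at most~$19$. Hence, the graph of $d$-curves
is not a Dynkin diagram, and it contains an affine Dynkin diagram with at
most $20$ vertices as an induced subgraph. By~(C), this subgraph supports a
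fiber of an elliptic pencil. The weight~$f$ of this fiber is at most~$36$
(the value for~$\tD_{19}$), and all fibers have degree~$fd$. Since
$36\cdot37=1332$, Lemma~\ref{lem.Hodge} shows that every $d$-curve is a
fiber component.

Let $N_F$ be the number of $d$-curves in a fiber~$F$. We have
$N_F\le\chi(F)$ and $\sum\chi(F)=24$; therefore,
\begin{equation}\label{eq.Euler}
N\le24,\qquad\text{and}\qquad \chi(F)\le N_F+2\quad\text{for each $F$}.
\end{equation}
This settles the first case of the theorem, and we assume below that
\[
\text{$n$ and $d$ are odd},\qquad n\not\equiv d^2\bmod3.
\]

Call a fiber \emph{complete} if all its components are $d$-curves, and let
$m$ be the number of complete fibers. All of them have weight~$f$. After
removing one curve from each complete fiber, the remaining $d$-curves form a
Dynkin diagram. It embeds in~$\Lambda$, so that
\begin{equation}\label{eq.rank}
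N-m\le18.
\end{equation}
Thus, $m\ge4$, and some complete fiber has $\chi\le6$. The reducible fibers
with $\chi\le6$ are
\[
\I_2,\ \dots,\ \I_6,\quad\mathrm{III},\quad\mathrm{IV},\quad\I_0^*,
\]
and these are also exactly the reducible fibers of weight at most~$6$.
Consequently, $f\le6$, each complete fiber has $\chi\ge f$, and its graph is
$\tA_{f-1}$ or, for $f=6$ only, $\tD_4$.

An incomplete fiber~$F$ has degree~$fd$, so $N_F\le f-1$. Using
\eqref{eq.Euler} and $m\ge4$, we get
\[
\chi(F)\le\min\{f+1,\,24-4f\}\le5.
\]
Hence, all components of an incomplete fiber are simple.

\subsection{The case of $f$ even}
In each fiber, the graph of $d$-curves is bipartite: it is $\tA_1$, $\tA_3$,
$\tA_5$, or a forest. So we can choose $\lceil N_F/2\rceil\le3$ pairwise
disjoint $d$-curves in each fiber~$F$. This choice omits a simple component
of~$F$ (recall that $\I_0^*$ has four of them), and it yields at least
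$N/2\ge11$ curves in total. By Lemma~\ref{lem.necessary}, a saturated set of
type $11\bA_1$ has an $f$-solution. As $f$ is even and $d$ is odd,
Proposition~\ref{prop.parity} implies that $n$ is even, a contradiction.

\subsection{The case $f=3$}
An incomplete fiber has $\chi(F)\ge2N_F$. This is clear if $N_F\le1$. If
$N_F=2$, the other components of~$F$ have total degree~$d$ and none of them
is a $d$-curve, so there are at least two of them. Summing over all fibers,
we obtain $24\ge3m+2(N-3m)$, whence $m\ge7$.

Take two curves from each of seven complete fibers, and one $d$-curve
outside these fibers; the latter exists since $N>21$. By
Lemma~\ref{lem.necessary}, a saturated set of type $7\bA_2+\bA_1$ has a
$3$-solution. Then $n\equiv d^2\bmod3$ by Lemma~\ref{lem.residue}, again a
contradiction.

\subsection{The case $f=5$}
Here $5m\le24$, so $m=4$, and $N=22$ by~\eqref{eq.rank}. Remove one curve
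from each complete fiber and apply Lemma~\ref{lem.necessary} to the
remaining $18$ curves. We obtain a saturated set of type $4\bA_4+2\bA_1$ or
$4\bA_4+\bA_2$ with a $5$-solution. The second type is ruled out by
Lemma~\ref{lem.no.A2}. By Proposition~\ref{prop.A4}, we have
$n\equiv2d^2\bmod5$ and $n$ is $d$-balanced.

Thus, outside the first case of the theorem, the inequality $N\ge22$ can
hold only in the second case, and then $N=22$. \qed

\end{document}
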